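\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Bernstein inequalities for Jacobi polynomials]{Sharp uniform Bernstein inequalities for Jacobi polynomials and majorization of adjacent eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the uniform Bernstein-type inequality of Haagerup and Schlichtkrull. For the weighted Jacobi polynomials $g_n^{(\alpha,\beta)}$, which extend the matrix coefficients of $SU(2)$ to real parameters, we prove
\[
(1-x^2)^{1/4}|g_n^{(\alpha,\beta)}(x)|\le(2n+\alpha+\beta+1)^{-1/4},
\qquad n\ge0,\quad \alpha,\beta\ge0.
\]
The constant $1$ is optimal; Haagerup and Schlichtkrull obtained $12$. We also prove the ordering
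\[
\|g_0^{(\alpha,\beta)}\|_\infty\ge\|g_1^{(\alpha,\beta)}\|_\infty\ge\|g_2^{(\alpha,\beta)}\|_\infty\ge\cdots,
\]
which yields a stronger form of the conjecture of Koornwinder, Kostenko and Teschl. The same comparisons give the Erd\'elyi--Magnus--Nevai conjecture for all $\alpha,\beta\ge-1/2$, with an explicit constant. The method develops the reflected flux argument by which Xu \cite{Xu} compared two adjacent Bessel functions.

These supremum bounds are the endpoint case of a majorization theorem for first-order systems with a monotone coefficient. That theorem orders all $L^q$ norms of the Hermite, Laguerre and Jacobi functions. In particular, every R\'enyi entropy of finite positive order of the harmonic oscillator eigenstates increases strictly with the energy, and so does their Wigner negativity.
\end{abstract}

\maketitle

\section{Introduction}

Let $P_n^{(\alpha,\beta)}$ be the Jacobi polynomial in its usual normalization \cite{Szego}, and let $p_n^{(\alpha,\beta)}$ be its positive multiple that is orthonormal for the weight $(1-x)^\alpha(1+x)^\beta$ on $[-1,1]$. We work with two weighted forms. For $\alpha,\beta\ge0$ put
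\begin{equation}\label{eq:g}
g_n^{(\alpha,\beta)}(x):=
\left(\frac{n!\,\Gamma(n+\alpha+\beta+1)}{\Gamma(n+\alpha+1)\Gamma(n+\beta+1)}\right)^{1/2}
\Bigl(\frac{1-x}2\Bigr)^{\alpha/2}\Bigl(\frac{1+x}2\Bigr)^{\beta/2}P_n^{(\alpha,\beta)}(x).
\end{equation}
For $\alpha,\beta\ge-1/2$ put
\[
\phi_n^{(\alpha,\beta)}(\theta):=(1-x)^{\alpha/2+1/4}(1+x)^{\beta/2+1/4}p_n^{(\alpha,\beta)}(x),
\qquad x=\cos\theta .
\]
The functions $\phi_n^{(\alpha,\beta)}$ are orthonormal in $L^2(0,\pi)$, and for $\alpha,\beta\ge0$
\begin{equation}\label{eq:phi-g}
\phi_n^{(\alpha,\beta)}(\theta)^2=\rho\,\sin\theta\;g_n^{(\alpha,\beta)}(\cos\theta)^2,
\qquad \rho:=n+\frac{\alpha+\beta+1}2 .
\end{equation}

Bernstein's inequality for Legendre polynomials says that $\phi_n^2\le2/\pi$ when $\alpha=\beta=0$. Chow, Gatteschi and Wong \cite{CGW} extended it to $|\alpha|,|\beta|\le1/2$. For estimates that are uniform in the degree and in both parameters, the basic result is the following \cite{HS}.

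\begin{theorem}[Haagerup--Schlichtkrull]\label{thm:HS}
Let $n\ge0$, $\alpha,\beta\ge0$ and $-1\le x\le1$.
\begin{enumerate}
\item There is an absolute constant $C<12$ such that
\begin{equation}\label{eq:HS}
(1-x^2)^{1/4}|g_n^{(\alpha,\beta)}(x)|\le C(2n+\alpha+\beta+1)^{-1/4}.
\end{equation}
\item If $\alpha$ and $\beta$ are integers, or if $n=0$, then
\begin{equation}\label{eq:KKT}
|g_n^{(\alpha,\beta)}(x)|\le
\left(\frac{(n+1)(n+\alpha+\beta+1)}{(n+\alpha+1)(n+\beta+1)}\right)^{1/4}.
\end{equation}
\end{enumerate}
\end{theorem}

Three problems surround this theorem. The first is to find the best constant in \eqref{eq:HS}. The second is the conjecture of Koornwinder, Kostenko and Teschl \cite{KKT} that \eqref{eq:KKT} holds for all real $\alpha,\beta\ge0$; it arose from dispersive estimates for discrete Laguerre operators. The third is the conjecture of Erd\'elyi, Magnus and Nevai \cite{NEM} that
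\begin{equation}\label{eq:EMN}
\|\phi_n^{(\alpha,\beta)}\|_\infty^2=O\bigl(\max\{1,(\alpha^2+\beta^2)^{1/4}\}\bigr),
\qquad \alpha,\beta\ge-\tfrac12,
\end{equation}
uniformly in $n$. They proved this with the exponent $1/2$ in place of $1/4$. Krasikov \cite{Krasikov} proved \eqref{eq:EMN}, in a stronger form, for $n\ge6$ and $\alpha,\beta\ge(1+\sqrt2)/4$.

All three problems are settled by two monotonicity statements.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For $\alpha,\beta\ge-1/2$ and $n\ge1$,
\begin{equation}\label{eq:shift}
\|\phi_n^{(\alpha,\beta)}\|_\infty\le\|\phi_{n-1}^{(\alpha+1,\beta+1)}\|_\infty .
\end{equation}
Consequently \eqref{eq:HS} holds with $C=1$ for all $n\ge0$ and $\alpha,\beta\ge0$. Equality holds exactly when $n=\alpha=\beta=x=0$.
\item For $\alpha,\beta\ge0$, the sequence $\|g_n^{(\alpha,\beta)}\|_\infty$ is nonincreasing in $n$. Consequently, with $0^0=1$,
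\begin{equation}\label{eq:gbound}
g_n^{(\alpha,\beta)}(x)^2\le
\frac{\Gamma(\alpha+\beta+1)}{\Gamma(\alpha+1)\Gamma(\beta+1)}\,
\frac{\alpha^\alpha\beta^\beta}{(\alpha+\beta)^{\alpha+\beta}}
\le\left(\frac{\alpha+\beta+1}{(\alpha+1)(\beta+1)}\right)^{1/2}.
\end{equation}
The first bound is attained for $n=0$, and \eqref{eq:KKT} holds for all real $\alpha,\beta\ge0$.
\item For $\alpha,\beta\ge-1/2$ and $n\ge0$,
\[
\|\phi_n^{(\alpha,\beta)}\|_\infty^2\le9\sqrt{\max\{\alpha,\beta\}+3/2}.
\]
\end{enumerate}
\end{theorem}

The starting point is Xu's work on sharp mixed-norm Fourier extension \cite{Xu}. There the $L^q$ norms of $r^{-\nu}J_\nu$ and $r^{-\nu}J_{\nu+1}$ are compared by viewing the pair as a solution of a first-order system. A scalar flux turns the difference of the norms into a correction term, and a reflection determines the sign of that term. Higher orders are compared by differentiating in a continuous parameter. We carry these ideas over to systems of the form
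\begin{equation}\label{eq:system}
u'=\kappa\,(v-Wu),\qquad v'=\kappa\,(Wv-u),
\end{equation}
where $\kappa>0$ and $W$ is nondecreasing. Such systems are familiar from the factorization method \cite{IH}. The new step is to reflect along the level sets of the product $uv$, instead of reflecting about a zero. This proves $\sup|u|\le\sup|v|$, and Theorem~\ref{thm:main} follows from two choices of the pair $(u,v)$.

The flux gives more than the comparison of suprema. For $u,v\in L^2(\mu)$ put
\begin{equation}\label{eq:T}
T(t):=\int\bigl[(v^2-t)_+-(u^2-t)_+\bigr]\,d\mu,\qquad t>0.
\end{equation}
We write $u^2\prec v^2$, and say that $v^2$ \emph{strictly majorizes} $u^2$, if $\int u^2d\mu=\int v^2d\mu$, $T\ge0$ and $T\not\equiv0$.

\begin{theorem}\label{thm:majorization}
Let $I$ be an open interval, let $\kappa\in C(I)$ be positive, and let $W\in C^1(I)$ satisfy $W'>0$. Let $c\in[-1,1]$ be such that $1+cW>0$ on $I$, and put $d\mu:=(1+cW)\kappa\,dx$. Suppose that $(u,v)$ is a nontrivial real solution of \eqref{eq:system}, that $u,v\in L^2(\mu)$, and that at both ends of $I$
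\begin{equation}\label{eq:ends}
2uv+c(u^2+v^2)\to0,
\qquad
\liminf\,(u^2+v^2-2Wuv)\ge0 .
\end{equation}
Then $u^2\prec v^2$.
\end{theorem}

Let $h_n$ be the $L^2(\mathbb R)$-normalized Hermite functions, and let
\[
\ell_n^\alpha(x):=\Bigl(\frac{n!}{\Gamma(n+\alpha+1)}\Bigr)^{1/2}x^{\alpha/2}e^{-x/2}L_n^{\alpha}(x)
\]
be the Laguerre functions. The Wigner function of $h_n$ is $\mathcal W_n(x,y)=(-1)^n\pi^{-1}\ell_n^0(2x^2+2y^2)$.

\begin{theorem}\label{thm:classical}
For every $n\ge1$:
\begin{enumerate}
\item $h_n^2\prec h_{n-1}^2$ on $(\mathbb R,dx)$;
\item $(\ell_n^\alpha)^2\prec(\ell_{n-1}^\alpha)^2$ on $((0,\infty),dx)$, for $\alpha\ge0$;
\item $(g_n^{(\alpha,\beta)})^2\prec(g_{n-1}^{(\alpha,\beta)})^2$ on $((-1,1),dx/(1-x^2))$, for $\alpha,\beta>0$;
\item $(\phi_n^{(\alpha,\beta)})^2\prec(\phi_{n-1}^{(\alpha+1,\beta+1)})^2$ on $((0,\pi),d\theta)$, for $\alpha,\beta>-1/2$.
\end{enumerate}
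In each case the function of degree $n$ has strictly smaller $L^q$ norm when $2<q<\infty$, and strictly larger $L^q$ norm when $0<q<2$. Its square has strictly larger entropy. In particular,
\[
1=\|\mathcal W_0\|_1<\|\mathcal W_1\|_1<\|\mathcal W_2\|_1<\cdots .
\]
\end{theorem}

The growth of the entropy of $h_n^2$ was observed numerically in \cite{MO}, and that of $\|\mathcal W_n\|_1$ in \cite{KZ}. For $q=\infty$, the Hermite and Laguerre cases go back to Sz\'asz \cite{Szasz} and Todd \cite{Todd}, who compared relative extrema in consecutive degrees. The Bessel counterpart is due to Landau \cite{Landau}, and reflection of arcs of Sturm--Liouville solutions goes back to Makai \cite{Makai}. Castillo and Hang \cite{CH} recently used a Pr\"ufer transformation to prove monotonicity in the degree for weighted Jacobi--Radau functions and Lebesgue constants.

We cannot exclude that \eqref{eq:KKT} or \eqref{eq:EMN} has been proved in a recent preprint, and we claim no priority for these two inequalities taken alone. We know of no earlier determination of the constant in \eqref{eq:HS}, and no earlier proof of the two monotonicity statements in Theorem~\ref{thm:main} or of Theorems~\ref{thm:majorization} and~\ref{thm:classical}.

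Section~\ref{sec:prelim} puts the classical families in the form \eqref{eq:system}. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and is independent of the later sections. Section~\ref{sec:flux} constructs the flux and proves Theorem~\ref{thm:majorization}. Section~\ref{sec:classical} deduces Theorem~\ref{thm:classical}, and Section~\ref{sec:technical} contains the routine justifications.

\section{Preliminaries}\label{sec:prelim}

Let $(u,v)$ be a nontrivial real solution of \eqref{eq:system}. By uniqueness, $u$ and $v$ have no common zero. Put
\[
m:=uv,\qquad s:=u^2+v^2,\qquad H:=s-2Wm .
\]
Differentiation gives
\begin{equation}\label{eq:basic}
m'=\kappa(v^2-u^2),\qquad s'=2Wm',\qquad H'=-2W'm .
\end{equation}
Here $H$ is a function of Sonin type. The first identity shows that the zeros of $m$ are simple. The numbers $u^2$ and $v^2$ are the two roots of $z^2-sz+m^2=0$, namely
\begin{equation}\label{eq:roots}
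z_\pm=\frac{s\pm D}2,\qquad D:=\sqrt{s^2-4m^2}.
\end{equation}

We need four instances of \eqref{eq:system}. Throughout, $n\ge1$.

\medskip\noindent\emph{(a) Jacobi functions with shifted parameters.}
Let $\alpha,\beta\ge-1/2$ and $\omega:=\sin^{\alpha+1/2}(\theta/2)\cos^{\beta+1/2}(\theta/2)$. On $(0,\pi)$ put
\[
\kappa:=\sqrt{n(n+\alpha+\beta+1)},\qquad
\kappa W:=-\frac{\omega'}{\omega}=\frac{2\beta+1}4\tan\frac\theta2-\frac{2\alpha+1}4\cot\frac\theta2 .
\]
Then $W'\ge0$. Write $u:=\phi_n^{(\alpha,\beta)}=\omega y$, so that $y$ is a positive multiple of $P_n^{(\alpha,\beta)}(\cos\theta)$. Jacobi's equation reads $(\omega^2y')'=-\kappa^2\omega^2y$. Hence $u$ and $v:=\omega y'/\kappa$ solve \eqref{eq:system}.

The derivative of $P_n^{(\alpha,\beta)}$ is a positive multiple of $P_{n-1}^{(\alpha+1,\beta+1)}$, so $v$ is a negative multiple of $\phi_{n-1}^{(\alpha+1,\beta+1)}$. Moreover $uv=O(\theta^{2\alpha+2})$ at $0$, and similarly at $\pi$. Thus \eqref{eq:basic} gives $\int v^2=\int u^2=1$, and therefore $v=-\phi_{n-1}^{(\alpha+1,\beta+1)}$.

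\medskip\noindent\emph{(b) Jacobi functions with fixed parameters.}
Let $\alpha,\beta>0$ and $\sigma:=2n+\alpha+\beta$. We start from \cite[(4.5.7)]{Szego}:
\begin{align*}
\sigma(1-x^2)P_n'&=n(\alpha-\beta-\sigma x)P_n+2(n+\alpha)(n+\beta)P_{n-1},\\
\sigma(1-x^2)P_{n-1}'&=(n+\alpha+\beta)\bigl[(\alpha-\beta+\sigma x)P_{n-1}-2nP_n\bigr].
\end{align*}
The weight in \eqref{eq:g} adds $\frac12[\beta-\alpha-(\alpha+\beta)x]$ to the diagonal coefficient of each of $(1-x^2)P_n'$ and $(1-x^2)P_{n-1}'$. The quotient of the normalizing constants in degrees $n$ and $n-1$ is $\sqrt{n(n+\alpha+\beta)/((n+\alpha)(n+\beta))}$. It follows that $u:=g_n^{(\alpha,\beta)}$ and $v:=g_{n-1}^{(\alpha,\beta)}$ solve \eqref{eq:system} on $(-1,1)$ with
\[
\kappa=\frac K{1-x^2},\qquad KW=\frac{\sigma x}2+\frac{\alpha^2-\beta^2}{2\sigma},\qquad
K:=\frac2\sigma\sqrt{n(n+\alpha)(n+\beta)(n+\alpha+\beta)} .
\]

\medskip\noindent\emph{(c) Hermite functions.}
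The ladder relations say that $u:=h_n$ and $v:=h_{n-1}$ solve \eqref{eq:system} on $\mathbb R$ with $\kappa=\sqrt{2n}$ and $W=x/\sqrt{2n}$.

\medskip\noindent\emph{(d) Laguerre functions.}
Let $\alpha\ge0$. The identities
\[
x(L_n^\alpha)'=nL_n^\alpha-(n+\alpha)L_{n-1}^\alpha,\qquad
x(L_{n-1}^\alpha)'=nL_n^\alpha-(n+\alpha-x)L_{n-1}^\alpha
\]
show that $u:=\ell_n^\alpha$ and $v:=-\ell_{n-1}^\alpha$ solve \eqref{eq:system} on $(0,\infty)$ with
\[
\kappa=\frac Kx,\qquad KW=\frac{x-2n-\alpha}2,\qquad K:=\sqrt{n(n+\alpha)} .
\]

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first compare the suprema of $u$ and $v$. Iterating this comparison reduces parts (1) and (2) to degree zero, where the maxima are explicit. Part (3) combines the two reductions.

\subsection{The reflected comparison}

\begin{proposition}\label{prop:reflection}
Let $(u,v)$ be a nontrivial real solution of \eqref{eq:system} on an open interval $I$, with $\kappa>0$ and $W'\ge0$. If $uv\to0$ at both ends of $I$, then $\sup_I|u|\le\sup_I|v|$.
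\end{proposition}

\begin{proof}
The zeros of $m$ are isolated. It is therefore enough to bound $|u(x_1)|$ at a point where $m_1:=m(x_1)\ne0$ and $u(x_1)^2>v(x_1)^2$. At such a point $m'(x_1)<0$.

Suppose that $m_1>0$. Then $m>m_1$ immediately to the left of $x_1$, while $m\to0$ at the left end of $I$. Let $x_0$ be the largest point of $I$ below $x_1$ with $m(x_0)=m_1$. If instead $m_1<0$, then $m<m_1$ immediately to the right of $x_1$, and we let $x_0$ be the smallest point above $x_1$ with $m(x_0)=m_1$. In both cases $m'(x_0)\ge0$, that is, $v(x_0)^2\ge u(x_0)^2$.

Let $J$ be the interval between $x_0$ and $x_1$. We integrate $s'=2W(m-m_1)'$ by parts over $J$. The boundary terms vanish, and in both cases
\[
s(x_0)-s(x_1)=2\int_JW'\,|m-m_1|\,dx\ge0 .
\]
For fixed $m$, the larger root $z_+$ in \eqref{eq:roots} increases with $s$. This root equals $v^2$ at $x_0$ and $u^2$ at $x_1$. Hence $v(x_0)^2\ge u(x_1)^2$.
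\end{proof}

\subsection{The best constant}

Proposition~\ref{prop:reflection}, applied to system (a), proves \eqref{eq:shift}. After $n$ steps we reach $\phi_0^{(\alpha+n,\beta+n)}$. Put
\[
a:=n+\alpha+\tfrac12,\qquad b:=n+\beta+\tfrac12,\qquad\text{so that}\quad a+b=2\rho .
\]
With $y=\sin^2(\theta/2)$, the beta integral gives
\[
\phi_0^{(\alpha+n,\beta+n)}(\theta)^2=\frac{\Gamma(a+b+1)}{\Gamma(a+\frac12)\Gamma(b+\frac12)}\,y^a(1-y)^b .
\]
The maximum of $y^a(1-y)^b$ on $[0,1]$ is $a^ab^b/(a+b)^{a+b}$. Consequently, for all $\alpha,\beta\ge-1/2$ and $n\ge0$,
\begin{equation}\label{eq:terminal}
\|\phi_n^{(\alpha,\beta)}\|_\infty^2\le F(a)F(b)G(a+b),
\qquad
F(t):=\frac{t^te^{-t}}{\Gamma(t+\frac12)},\quad
G(t):=\frac{\Gamma(t+1)}{t^te^{-t}} .
\end{equation}
We now need three standard properties of the gamma function.

\begin{lemma}\label{lem:gamma}
The functions $F(t)$ and $G(t)/\sqrt t$ are strictly decreasing on $(0,\infty)$. The function $\Lambda(t):=\log\bigl(G(t)/\sqrt{t+1}\bigr)$ is concave on $[0,\infty)$, with $\Lambda(0)=0$ and $\Lambda\le\log\sqrt{2\pi}$.
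\end{lemma}

\begin{proof}
Let $\psi:=(\log\Gamma)'$, so that $\psi'(t)=\sum_{k\ge0}(t+k)^{-2}$. The midpoint and trapezoid rules for the convex function $x^{-2}$ give
\[
\psi'(t+\tfrac12)<\frac1t,\qquad \psi'(t)>\frac1t+\frac1{2t^2}.
\]
Hence
\[
(\log F)''=\frac1t-\psi'(t+\tfrac12)>0,\qquad
\Bigl(\log\frac{G(t)}{\sqrt t}\Bigr)''=\psi'(t)-\frac1t-\frac1{2t^2}>0,
\]
and
\[
\Lambda''=\psi'(t+1)-\frac1t+\frac1{2(t+1)^2}<-\frac1{t(2t+1)}+\frac1{2(t+1)^2}<0 .
\]
By Stirling's formula the three logarithms have finite limits at infinity, and that of $\Lambda$ is $\log\sqrt{2\pi}$. The first two are therefore strictly decreasing, and $\Lambda$ is increasing.
\end{proof}

Let $\alpha,\beta\ge0$, so that $a,b\ge1/2$. By \eqref{eq:phi-g}, \eqref{eq:terminal} and Lemma~\ref{lem:gamma},
\begin{equation}\label{eq:refined}
\sqrt{2\rho}\,\sqrt{1-x^2}\;g_n^{(\alpha,\beta)}(x)^2
\le2F(a)F(b)\frac{G(a+b)}{\sqrt{a+b}}
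\le2F(\tfrac12)^2G(1)=1,
\end{equation}
since $F(1/2)^2=1/(2e)$ and $G(1)=e$. This is \eqref{eq:HS} with $C=1$. The second inequality in \eqref{eq:refined} is strict unless $n=\alpha=\beta=0$. In that case $g_0^{(0,0)}\equiv1$, and equality holds exactly at $x=0$. Part (1) is proved.

\begin{remark}
The first bound in \eqref{eq:refined} is the best one that depends only on $n+\alpha$ and $n+\beta$, because it is attained in degree zero. For the standard spherical harmonics on $\mathbb S^2$, with polar angle $\theta$, the iterated form of \eqref{eq:shift} reads $\sqrt{\sin\theta}\,|Y_l^k|\le\|Y_l^l\|_\infty$ for $|k|\le l$.
\end{remark}

\subsection{Monotonicity in the degree}

Let $\alpha,\beta>0$. The functions in system (b) vanish at $\pm1$, so Proposition~\ref{prop:reflection} gives $\|g_n^{(\alpha,\beta)}\|_\infty\le\|g_{n-1}^{(\alpha,\beta)}\|_\infty$. Maximizing $y^\alpha(1-y)^\beta$ as above, we find
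\[
\|g_0^{(\alpha,\beta)}\|_\infty^2=\frac{G(\alpha+\beta)}{G(\alpha)G(\beta)},
\]
which is the first bound in \eqref{eq:gbound}. A concave function on $[0,\infty)$ that vanishes at the origin is subadditive. Thus $\Lambda(\alpha+\beta)\le\Lambda(\alpha)+\Lambda(\beta)$, which is the second bound.

If $\alpha\beta=0$, then \eqref{eq:gbound} follows by continuity in the parameters and reads $|g_n|\le1$. In this case $|g_n|=1$ at one of the endpoints, so $\|g_n\|_\infty=1$ for every $n$.

Finally, the fourth power of the right-hand side of \eqref{eq:KKT} is
\[
1-\frac{\alpha\beta}{(n+\alpha+1)(n+\beta+1)},
\]
which is smallest at $n=0$. Hence \eqref{eq:gbound} implies \eqref{eq:KKT}. Part (2) is proved.

\begin{remark}
Let $H_\alpha$ be the Jacobi matrix of multiplication by $x$ in the basis $(\ell_n^\alpha)$. By \cite{KKT},
\[
|e^{-itH_\alpha}(n,k)|=\frac1{\sqrt{1+t^2}}\Bigl|g_n^{(\alpha,k-n)}\Bigl(\frac{t^2-1}{t^2+1}\Bigr)\Bigr|,\qquad n\le k .
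\]
Therefore $\|e^{-itH_\alpha}\|_{\ell^1\to\ell^\infty}\le(1+t^2)^{-1/2}$ for every real $\alpha\ge0$.
\end{remark}

\subsection{The Erd\'elyi--Magnus--Nevai bound}

The bound \eqref{eq:gbound} is effective when $\alpha$ and $\beta$ are comparable, and \eqref{eq:shift} allows us to make them so. To pass from $g_n$ to $\phi_n$ we must locate the maximum of $|\phi_n|$. The classical arguments of Sonin and Sturm suffice for this.

\begin{lemma}\label{lem:location}
Let $\alpha,\beta\ge1/2$ and $B:=\max\{\alpha,\beta\}$. Then, for every $n\ge0$,
\[
\|\phi_n^{(\alpha,\beta)}\|_\infty^2\le\frac{2(B+\pi)}{\sqrt{\min\{\alpha,\beta\}+1}} .
\]
\end{lemma}

\begin{proof}
Write $\phi:=\phi_n^{(\alpha,\beta)}$. By \eqref{eq:gbound}, $g_n^2\le\sqrt{2/(\min\{\alpha,\beta\}+1)}$. In view of \eqref{eq:phi-g}, it is enough to show that $|\phi|$ attains its maximum at a point where
\begin{equation}\label{eq:location}
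\rho\sin\theta\le\sqrt2\,(B+\pi).
\end{equation}
We may assume that $\rho>\sqrt2\,(B+\pi)$.

By \cite[(4.24.2)]{Szego}, $\phi''+Q\phi=0$, where
\[
Q:=\rho^2-\frac{\alpha^2-1/4}{4\sin^2(\theta/2)}-\frac{\beta^2-1/4}{4\cos^2(\theta/2)}
\ge\rho^2-\frac{B^2}{\sin^2\theta}.
\]
The function $Q$ is concave, so $\{Q>0\}$ is an interval. On each complementary interval, $\phi^2$ is convex and vanishes at the outer endpoint. Hence every critical point of $\phi$ in $(0,\pi)$ lies in $\{Q>0\}$. There
\[
\Bigl(\phi^2+\frac{\phi'^2}{Q}\Bigr)'=-\frac{Q'\phi'^2}{Q^2},
\]
so $\phi^2+\phi'^2/Q$ is first nonincreasing and then nondecreasing. The maximum of $\phi^2$ is thus attained at the first or the last critical point.

Define $\theta_0<\theta_1<\pi/2$ by $\rho\sin\theta_0=\sqrt2B$ and $\rho\sin\theta_1=\sqrt2(B+\pi)$. Then $\theta_1-\theta_0\ge\sqrt2\pi/\rho$, and $Q\ge\rho^2/2$ on $[\theta_0,\theta_1]$. By Sturm's comparison theorem, $\phi$ has a zero in this interval. Since $\phi(0)=0$, the first critical point is smaller than $\theta_1$. In the same way, the last one is larger than $\pi-\theta_1$. Both satisfy \eqref{eq:location}.
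\end{proof}

Now let $\alpha,\beta\ge-1/2$, and put $A:=\max\{\alpha,\beta\}+3/2\ge1$. Let $j\ge1$ be the integer with $A-\frac12\le j<A+\frac12$.

If $n<j$, then $2\rho+1=2n+\alpha+\beta+2<4A$. Since $F\le F(0)=\pi^{-1/2}$ and $G(t)\le\sqrt{2\pi(t+1)}$, the bound \eqref{eq:terminal} gives
\[
\|\phi_n^{(\alpha,\beta)}\|_\infty^2\le\sqrt{2\rho+1}<2\sqrt A .
\]

If $n\ge j$, we apply \eqref{eq:shift} $j$ times. The new parameters $\alpha+j$ and $\beta+j$ are at least $j-1/2\ge\max\{1/2,A-1\}$, and they are smaller than $2A-1$. Lemma~\ref{lem:location} yields
\[
\|\phi_n^{(\alpha,\beta)}\|_\infty^2\le\frac{2(2A-1+\pi)}{\sqrt A}\le2(1+\pi)\sqrt A<9\sqrt A .
\]
This proves part (3) and completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:majorization}}\label{sec:flux}

For constant $W$, the point $(m,s)$ moves on a straight line by \eqref{eq:basic}, and $\Phi(v^2)-\Phi(u^2)$ has an explicit primitive for every function $\Phi$. We use this primitive, with the coefficient frozen at its current value, as a flux. The variation of $W$ produces a correction term, whose sign is then fixed by an inequality along chords.

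\subsection{The flux identity}

We first claim that $H>0$ on $I$. Otherwise, by \eqref{eq:ends}, $H$ would attain a nonpositive minimum in $I$. At that point $m=0$ by \eqref{eq:basic}, and so $H=s>0$, a contradiction.

Put
\[
\xi:=m+\frac{cs}2,\qquad \gamma:=\frac{2W}{1+cW},\qquad E:=s-\gamma\xi=\frac H{1+cW}>0 .
\]
From \eqref{eq:basic},
\begin{equation}\label{eq:xi}
\xi'\,dx=(v^2-u^2)\,d\mu,\qquad s'=\gamma\xi',\qquad E'=-\gamma'\xi,\qquad
\gamma'=\frac{2W'}{(1+cW)^2}>0 .
\end{equation}
Since $\xi\to0$ at both ends of $I$, we obtain $\int u^2d\mu=\int v^2d\mu$.

Let $\Phi\in C^\infty(\mathbb R)$ be convex, with $\Phi(0)=0$ and $\Phi'$ bounded, and put $\widetilde\Phi(z):=z\Phi'(z)$. On the cone $\mathcal C:=\{(m,s):s\ge2|m|\}$ define the divided difference
\[
[\Phi](m,s):=\frac{\Phi(z_+)-\Phi(z_-)}{z_+-z_-},
\]
with $z_\pm$ as in \eqref{eq:roots}, and define $[\widetilde\Phi]$ in the same way. These functions extend to $C^1$ functions on the plane; see Section~\ref{sec:technical}. Set
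\[
\Delta(\eta,s):=[\Phi]\Bigl(\eta-\frac{cs}2,s\Bigr),\qquad
\widetilde\Delta(\eta,s):=[\widetilde\Phi]\Bigl(\eta-\frac{cs}2,s\Bigr),
\]
and define the flux by
\[
\mathfrak F(x):=\int_0^{\xi(x)}\Delta\bigl(\eta,E(x)+\gamma(x)\eta\bigr)\,d\eta .
\]

For fixed $x$, the path of integration corresponds in the $(m,s)$-plane to the segment from $(-cE/2,E)$ to $(m(x),s(x))$. This segment lies on the line $s=H(x)+2W(x)m$. It is contained in $\mathcal C$, because $|c|\le1$, $E>0$ and $\mathcal C$ is convex. In particular
\begin{equation}\label{eq:flux-small}
|\mathfrak F|\le\|\Phi'\|_\infty|\xi| .
\end{equation}
For $c=0$, $W=0$ and $\Phi(z)=z^{q/2}$, the same formula gives the scalar flux of \cite{Xu}.

\begin{proposition}[Flux identity]\label{prop:flux}
On $I$,
\begin{equation}\label{eq:flux}
\mathfrak F'=\bigl(\Phi(v^2)-\Phi(u^2)\bigr)\frac{d\mu}{dx}-\frac{\gamma'}E\int_0^\xi y\,\mathcal R(y)\,dy,
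\end{equation}
where
\[
\mathcal R(y):=\frac1y\int_0^y\widetilde\Delta(\eta,E+\gamma\eta)\,d\eta-\Delta(y,E+\gamma y).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:xi},
\[
\mathfrak F'=\Delta(\xi,s)\,\xi'-\gamma'\int_0^\xi(\xi-\eta)\,\partial_s\Delta(\eta,E+\gamma\eta)\,d\eta .
\]
Since $\{z_-,z_+\}=\{u^2,v^2\}$, the first term is the first term in \eqref{eq:flux}.

The roots $z_\pm$ are homogeneous of degree one in $(\eta,s)$. Differentiating under dilations gives
\[
(\eta\partial_\eta+s\partial_s)\Delta=\widetilde\Delta-\Delta .
\]
Along the line $s=E+\gamma\eta$ this becomes
\[
E\,\partial_s\Delta=\widetilde\Delta-\frac d{d\eta}(\eta\Delta).
\]
Hence $E\int_0^y\partial_s\Delta\,d\eta=y\mathcal R(y)$. Integrating in $y$ from $0$ to $\xi$ proves \eqref{eq:flux}.
\end{proof}

\subsection{The sign of the correction}

The quantity $\mathcal R(y)$ is the mean of $[\widetilde\Phi]$ over a segment, minus the value of $[\Phi]$ at one of its endpoints. We show that this difference is nonnegative.

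\begin{lemma}[Chord inequality]\label{lem:chord}
Let $H>0$ and $w\in\mathbb R$. Let $J$ be a nondegenerate compact interval such that the segment $\Sigma:=\{(m,H+2wm):m\in J\}$ is contained in $\mathcal C$. If $e$ is either endpoint of $\Sigma$, then
\begin{equation}\label{eq:chord}
\frac1{|J|}\int_J[\widetilde\Phi](m,H+2wm)\,dm\ge[\Phi](e).
\end{equation}
The inequality is strict if $\Phi''>0$ and $e$ lies in the interior of $\mathcal C$.
\end{lemma}

\begin{proof}
Regard $z_\pm$ and $D$ as functions of $m\in J$. Let $Z_\pm$ be the values of $z_\pm$ at $e$, and let $Y_\pm$ be their values at the other endpoint.

\emph{Step 1: reduction to one level.}
For $z\ge0$ we have $\Phi'(z)=\Phi'(0)+\int_0^\infty\Phi''(t)\mathbf 1_{\{z>t\}}\,dt$. The constant $\Phi'(0)$ contributes equally to both sides of \eqref{eq:chord}. It is therefore enough to prove that
\begin{equation}\label{eq:level}
M(t):=\int_J\frac{z_+\mathbf 1_{\{z_+>t\}}-z_-\mathbf 1_{\{z_->t\}}}{D}\,dm\ \ge\ |J|\,\delta(t),\qquad t>0,
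\end{equation}
with strict inequality for $Z_-<t<Z_+$. Here
\[
\delta(t):=
\begin{cases}
1,&t<Z_-,\\
(Z_+-t)/(Z_+-Z_-),&Z_-\le t<Z_+,\\
0,&t\ge Z_+.
\end{cases}
\]
The integrand in \eqref{eq:level} is nonnegative. Hence $M\ge0$, which settles the range $t\ge Z_+$.

\emph{Step 2: the two roots cross each level with the same speed.}
Each root $z=z_\pm$ satisfies $z^2-(H+2wm)z+m^2=0$. Consequently
\[
D\,\Bigl|\frac{dz}{dm}\Bigr|=2|wz-m|,\qquad (wz-m)^2=z\bigl(H-(1-w^2)z\bigr).
\]
Apart from finitely many points, it follows that
\[
\frac zD=R(z)\Bigl|\frac{dz}{dm}\Bigr|,\qquad
R(z):=\frac12\Bigl(\frac Hz-1+w^2\Bigr)^{-1/2}.
\]
Since $H>0$, the function $R$ is strictly increasing on $(0,\max_Jz_+)$. Let $N_\pm(z)$ be the number of points of $J$ at which $z_\pm=z$. Using $(z_+-z_-)/D=1$ and changing variables, we obtain
\begin{equation}\label{eq:M}
M(t)=|J|+\int_0^tR(z)\bigl(N_-(z)-N_+(z)\bigr)\,dz,\qquad 0<t\le Z_+ .
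\end{equation}

\emph{Step 3: counting the crossings.}
The function $D=\sqrt{(s-2m)(s+2m)}$ is a geometric mean of nonnegative affine functions of $m$, so it is concave. Hence $z_+$ is concave and $z_-$ is convex. For $z<Z_+$, concavity gives
\[
N_+(z)=0\quad\text{if }z<Y_+,\qquad N_+(z)=1\quad\text{if }z>Y_+ .
\]
If $Y_+<z<Z_-$, then $Y_-<z<Z_-$, and so $N_-(z)\ge1$. If $z>\max\{Y_+,Z_-\}$, then $N_-(z)=0$ by convexity. Put
\[
t_1:=\min\bigl\{\max\{Y_+,Z_-\},\,Z_+\bigr\}\in[Z_-,Z_+].
\]
We have shown that $N_--N_+\ge0$ almost everywhere on $(0,t_1)$, and that $N_--N_+=-1$ on $(t_1,Z_+)$.

By \eqref{eq:M}, $M\ge|J|$ on $(0,t_1]$, which gives \eqref{eq:level} there. On $(t_1,Z_+)$ we have $M'=-R$, so $M$ is strictly concave. Since $M(t_1)\ge|J|$ and $M(Z_+)\ge0$, it follows that
\[
M(t)>|J|\,\frac{Z_+-t}{Z_+-t_1}\ge|J|\,\delta(t),\qquad t_1<t<Z_+ .
\]
This proves \eqref{eq:level}, with strict inequality on $(Z_-,Z_+)$.
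\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:majorization}]
Along the path defining $\mathfrak F(x)$, the coordinate $m$ is a nonconstant affine function of $\eta$. Lemma~\ref{lem:chord} therefore gives $\mathcal R(y)\ge0$. Hence $\int_0^\xi y\mathcal R(y)\,dy\ge0$, whatever the sign of $\xi$. By \eqref{eq:ends} and \eqref{eq:flux-small}, the flux tends to zero at both ends of $I$. Integrating \eqref{eq:flux}, we find
\begin{equation}\label{eq:deficit}
\int_I\bigl(\Phi(v^2)-\Phi(u^2)\bigr)\,d\mu=\int_I\frac{\gamma'}E\int_0^\xi y\,\mathcal R(y)\,dy\,dx\ge0 .
\end{equation}
Now let $\Phi$ run through mollifications of $(z-t)_+$. They satisfy $0\le\Phi(z)\le z$ for $z\ge0$, so dominated convergence gives $T(t)\ge0$.

It remains to prove that $T\not\equiv0$. If $\xi$ vanished identically, then $u^2\equiv v^2$ by \eqref{eq:xi}. Thus $u\equiv v$ or $u\equiv-v$, and \eqref{eq:system} would force $W\equiv\pm1$, contrary to $W'>0$. So $\xi\not\equiv0$.

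Take $\Phi(z)=\sqrt{1+z^2}-1$. The line $s=H+2Wm$ avoids the origin, so the interior points of each segment lie in the interior of $\mathcal C$. By the strict form of Lemma~\ref{lem:chord}, the right-hand side of \eqref{eq:deficit} is positive. The left-hand side equals $\int_0^\infty\Phi''(t)T(t)\,dt$. Hence $T\not\equiv0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:classical}}\label{sec:classical}

We verify the hypotheses of Theorem~\ref{thm:majorization} for the four systems of Section~\ref{sec:prelim}. In the stated ranges, $W'>0$ in every case.

For systems (a), (b) and (c) we take $c=0$. Then $\mu$ is a constant multiple of $d\theta$, of $dx/(1-x^2)$ and of $dx$, respectively, and $u,v\in L^2(\mu)$. Both $uv$ and $Wuv$ tend to zero at the endpoints. In system (a) this holds because $Wuv=O(\theta^{2\alpha+1})$ at $0$, with the analogous bound at $\pi$. Thus \eqref{eq:ends} holds, and statements (1), (3) and (4) follow.

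For system (d) we take
\[
c:=\frac{2\sqrt{n(n+\alpha)}}{2n+\alpha}\in(0,1].
\]
Then $1+cW=x/(2n+\alpha)$ and $d\mu=\frac c2\,dx$. Condition \eqref{eq:ends} is clear at infinity, and at the origin when $\alpha>0$. When $\alpha=0$ we have $c=1$, $u(0)=1$, $v(0)=-1$ and $W(0)=-1$, so both expressions in \eqref{eq:ends} vanish at the origin. This proves statement (2).

In all four cases $|u|^q$ and $|v|^q$ are integrable for every $q>0$. The function $T$ is continuous, nonnegative and not identically zero. By Section~\ref{sec:technical},
\begin{align}
\int\bigl(|v|^q-|u|^q\bigr)\,d\mu&=\frac{q(q-2)}4\int_0^\infty t^{q/2-2}\,T(t)\,dt,\qquad q\ne2,\label{eq:Lq}\\
\int\bigl(v^2\log v^2-u^2\log u^2\bigr)\,d\mu&=\int_0^\infty\frac{T(t)}t\,dt .\label{eq:entropy}
\end{align}
These identities give the strict inequalities for the norms and the entropy. Finally, polar coordinates give $\|\mathcal W_n\|_1=\frac12\|\ell_n^0\|_1$, so the last assertion is the case $q=1$, $\alpha=0$ of statement (2). \qed

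\section{Technical details}\label{sec:technical}

\subsection{Regularity of the divided differences}

For $\Psi\in C^\infty(\mathbb R)$,
\[
[\Psi]=\frac12\int_{-1}^1\Psi'\Bigl(\frac{s+\tau D}2\Bigr)\,d\tau .
\]
Regard this as a function of $s$ and $D^2$. One integration by parts gives
\[
\frac{\partial[\Psi]}{\partial(D^2)}=\frac1{32}\int_{-1}^1(1-\tau^2)\,\Psi'''\Bigl(\frac{s+\tau D}2\Bigr)\,d\tau ,
\]
which is continuous up to $D=0$. Thus $[\Psi]$ is $C^1$ on $\{D^2\ge0\}$, and it extends to a $C^1$ function of $(s,D^2)\in\mathbb R^2$. Since $D^2=s^2-4m^2$, this justifies the differentiations in Proposition~\ref{prop:flux}.

\subsection{The change of variables in the chord inequality}

On the line $s=H+2wm$ with $H>0$, the affine functions $s-2m$ and $s+2m$ have no common zero, and neither vanishes identically. Hence $D^2$ can vanish on $J$ only at an endpoint, and only to first order. So $1/D$ is integrable on $J$.

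For fixed $z$, the equation $z^2-(H+2wm)z+m^2=0$ has at most two solutions $m$. Therefore each of the functions $z_\pm$, being concave or convex, consists of at most two strictly monotone pieces. Formula \eqref{eq:M} is the ordinary substitution rule on these pieces. It also shows that $M$ is continuous on $(0,Z_+]$.

\subsection{From majorization to norms}

For $z\ge0$ one has
\begin{align*}
z^a&=a(a-1)\int_0^\infty(z-t)_+\,t^{a-2}\,dt,&&a>1,\\
z^a&=a(1-a)\int_0^\infty\min\{z,t\}\,t^{a-2}\,dt,&&0<a<1,\\
z\log z-z&=\int_1^\infty(z-t)_+\frac{dt}t-\int_0^1\min\{z,t\}\frac{dt}t .
\end{align*}
Since $\min\{z,t\}=z-(z-t)_+$ and $\int u^2d\mu=\int v^2d\mu$, we also have
\[
\int\bigl(\min\{u^2,t\}-\min\{v^2,t\}\bigr)\,d\mu=T(t).
\]
Tonelli's theorem, with $a=q/2$, now gives \eqref{eq:Lq} and \eqref{eq:entropy}.

\begin{thebibliography}{NEM94}

\bibitem[CH26]{CH} K. Castillo and P.-C. Hang, \emph{Equal-phase monotonicity for weighted Jacobi--Radau functions and Jacobi Lebesgue constants}, arXiv:2609.13030.

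\bibitem[CGW94]{CGW} Y. Chow, L. Gatteschi and R. Wong, \emph{A Bernstein-type inequality for the Jacobi polynomial}, Proc. Amer. Math. Soc. \textbf{121} (1994), 703--709.

\bibitem[HS14]{HS} U. Haagerup and H. Schlichtkrull, \emph{Inequalities for Jacobi polynomials}, Ramanujan J. \textbf{33} (2014), 227--246.

\bibitem[IH51]{IH} L. Infeld and T. E. Hull, \emph{The factorization method}, Rev. Mod. Phys. \textbf{23} (1951), 21--68.

\bibitem[KZ04]{KZ} A. Kenfack and K. \.Zyczkowski, \emph{Negativity of the Wigner function as an indicator of non-classicality}, J. Opt. B \textbf{6} (2004), 396--404.

\bibitem[KKT18]{KKT} T. Koornwinder, A. Kostenko and G. Teschl, \emph{Jacobi polynomials, Bernstein-type inequalities and dispersion estimates for the discrete Laguerre operator}, Adv. Math. \textbf{333} (2018), 796--821.

\bibitem[Kra07]{Krasikov} I. Krasikov, \emph{An upper bound on Jacobi polynomials}, J. Approx. Theory \textbf{149} (2007), 116--130.

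\bibitem[Lan00]{Landau} L. J. Landau, \emph{Bessel functions: monotonicity and bounds}, J. London Math. Soc. (2) \textbf{61} (2000), 197--215.

\bibitem[MO96]{MO} V. Majern\'ik and T. Opatrn\'y, \emph{Entropic uncertainty relations for a quantum oscillator}, J. Phys. A \textbf{29} (1996), 2187--2197.

\bibitem[Mak52]{Makai} E. Makai, \emph{On a monotonic property of certain Sturm--Liouville functions}, Acta Math. Acad. Sci. Hungar. \textbf{3} (1952), 165--172.

\bibitem[NEM94]{NEM} P. Nevai, T. Erd\'elyi and A. P. Magnus, \emph{Generalized Jacobi weights, Christoffel functions, and Jacobi polynomials}, SIAM J. Math. Anal. \textbf{25} (1994), 602--614.

\bibitem[Sz\'a51]{Szasz} O. Sz\'asz, \emph{On the relative extrema of the Hermite orthogonal functions}, J. Indian Math. Soc. \textbf{15} (1951), 129--134.

\bibitem[Sze75]{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

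\bibitem[Tod50]{Todd} J. Todd, \emph{On the relative extrema of the Laguerre orthogonal functions}, Boll. Un. Mat. Ital. (3) \textbf{5} (1950), 122--125.

\bibitem[Xu26]{Xu} Z. Xu, \emph{Sharp radial--angular mixed norm Fourier extension and global stability on spheres}, arXiv:2610.19648.

\end{thebibliography}

\end{document}
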